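\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\textsf{The Andrews-Curtis Groups of Finite Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1.}}

\begin{document}
\maketitle

\begin{abstract}
Gilman and Myasnikov asked which Andrews-Curtis transformations of a
group fix all its normally generating $k$-tuples. We prove that, for a
finite group and large $k$, the identity is the only one exactly when
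the group is quasinilpotent. For every finite group and every $k$ we
find the non-abelian composition factors of the group of these
transformations. We also show that this group is finite for all
finitely generated acylindrically hyperbolic groups.
\end{abstract}

\section{Andrews-Curtis groups}

Fix a group $G$ and an integer $k\geqslant 2$. The \emph{elementary
moves} are the following permutations of $G^k$, each of which changes
only the $i$-th entry of a tuple $x=(x_1,\dots,x_k)$:
\begin{enumerate}
\item[(1)] $x_i\longmapsto x_ix_j$, where $j\ne i$;
\item[(2)] $x_i\longmapsto x_i^{-1}$;
\item[(3)] $x_i\longmapsto x_i^g=g^{-1}x_ig$, where $g\in G$.
\end{enumerate}
They generate the \emph{full Andrews-Curtis group}
$FAC_k(G)\leqslant\Sym(G^k)$.

Write $N_k(G)$ for the set of $k$-tuples with normal closure $G$, and
$d_G(G)$ for the least length of such a tuple. Throughout the paper we
assume that
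\[
k\geqslant\max\{2,d_G(G)\}.
\]
The set $N_k(G)$ is invariant under $FAC_k(G)$, and the permutation
group induced on it is the \emph{Andrews-Curtis group} $AC_k(G)$. The
conjecture of Andrews and Curtis \cite{AC} says that $AC_k(G)$ is
transitive when $G$ is free of rank $k$. Since $G^k$ is a much simpler
set than $N_k(G)$, one wants to know how much is lost under the
restriction map
\[
\lambda: FAC_k(G)\longrightarrow AC_k(G).
\]
We denote its kernel by $K_k(G)$.

\begin{quote}
\textsf{\textbf{Problem} (Gilman and Myasnikov
\cite[General Problem 1]{GM}): Given $G$ and $k$, describe $K_k(G)$.}
\end{quote}

Roman'kov \cite{Rom} proved that $K_k(G)=1$ for the free group of rank
$k$, and Gilman and Myasnikov \cite{GM} proved it for all torsion-free
non-elementary hyperbolic groups. Buchinskiy \cite{Bu} has studied the
Andrews-Curtis groups of partially commutative groups. For finite $G$
the orbits of $AC_k(G)$ were found by Borovik, Lubotzky and Myasnikov
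\cite{BLM}. The method of \cite{GM} does not apply to finite groups,
because it rests on the absence of identities with coefficients.

For a chief factor $X$ of a finite group $G$, let $I_X$ be the normal
subgroup of elements which induce inner automorphisms on $X$, and put
$Q_X=G/I_X$. The group $G$ is \emph{quasinilpotent} if $Q_X=1$ for all
$X$, that is, if $G$ is its own generalised Fitting subgroup.

\begin{theorem}\label{th:main}
Let $G$ be a finite group.
\begin{itemize}
\item[{\rm (a)}] If $G$ is not quasinilpotent, then $K_k(G)\neq 1$.
If moreover $k\geqslant 3$, then $K_k(G)$ is insoluble.
\item[{\rm (b)}] If $G$ is quasinilpotent, then $K_k(G)$ is nilpotent.
It is trivial for $k\geqslant d_G(G)+c$, where $c$ is the nilpotency
class of the Fitting subgroup of $G$.
\end{itemize}
\end{theorem}

\begin{corollary}
For a finite group $G$ the following are equivalent: $\lambda$ is an
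isomorphism for some $k$; $\lambda$ is an isomorphism for all large
$k$; $G$ is quasinilpotent.
\end{corollary}

The bound in (b) is close to the best possible. For the dihedral
$2$-group of class $c\geqslant 3$ it gives $K_k(G)=1$ when
$k\geqslant c+2$, whereas $K_{c-1}(G)\ne1$
(Lemma~\ref{le:dihedral}).

The insoluble part of the kernel can be read off from a chief series.
Put
\[
\nu_X=|Q_X|^k-|N_k(Q_X)|,
\]
so that $\nu_X=0$ precisely when $Q_X=1$.

\begin{theorem}\label{th:factors}
Let $G$ be a finite group with a fixed chief series. The non-abelian
composition factors of $K_k(G)$, with multiplicities, are as follows.
\begin{itemize}
\item[{\rm (a)}] Each non-abelian factor $X$ of the series with
$Q_X\ne1$ contributes one copy of $\Alt(|X|^k-1)$ and $\nu_X-1$ copies
of $\Alt(|X|^k)$.
\item[{\rm (b)}] Each $G$-isomorphism class of abelian factors $X$
contributes $\nu_X$ copies of $\PSL_{kn}(q)$, where $\End_G(X)=\FF_q$
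and $|X|=q^n$. If $k=2$ and $|X|\leqslant3$, it contributes nothing.
\end{itemize}
\end{theorem}

For hyperbolic groups with torsion the kernel can be non-trivial, but
in the non-elementary case it stays finite. Recall that an
acylindrically hyperbolic group has a largest finite normal subgroup,
its \emph{finite radical} \cite{DGO}.

\begin{theorem}\label{th:ah}
Let $G$ be a finitely generated acylindrically hyperbolic group. Then
$K_k(G)$ is finite, and it is trivial if the finite radical of $G$ is
central. For the non-elementary hyperbolic group
$G=F_2\times\Sym(5)$, the kernel $K_k(G)$ contains $\Alt(60^k-1)$.
\end{theorem}

\section{Layers of Andrews-Curtis groups}\label{se:layers}

We obtain Theorem~\ref{th:factors} by describing $FAC_k(G)$ and
$AC_k(G)$ simultaneously. Let $G$ be finite, with a chief series
\[
G=G_0>G_1>\dots>G_r=1,\qquad X_s=G_{s-1}/G_s,
\]
and let $\Omega$ be either $G^k$ or $N_k(G)$. Let $\Omega_s$ be the
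image of $\Omega$ in $(G/G_s)^k$, and let $D_s$ be the kernel of the
action of $FAC_k(G)$ on $\Omega_s$. Then
\[
FAC_k(G)=D_0\geqslant D_1\geqslant\dots\geqslant D_r,
\]
and $D_0/D_r$ is $FAC_k(G)$ or $AC_k(G)$, according to the choice of
$\Omega$. We call the groups $D_{s-1}/D_s$ the \emph{layers}.

\begin{theorem}\label{th:layers}
Let $X=X_s$ and $Q=Q_X$. Put $U=Q^k$ if $\Omega=G^k$, and $U=N_k(Q)$
if $\Omega=N_k(G)$.
\begin{itemize}
\item[{\rm (a)}] If $X$ is non-abelian, then
\[
D_{s-1}/D_s\cong\prod_{u\in U}\Alt(b_u),
\]
where $b_u=|X|^k-1$ for the trivial tuple $u=1$, and $b_u=|X|^k$
otherwise.
\item[{\rm (b)}] Let $X$ be abelian and not $G$-isomorphic to any
$X_t$ with $t<s$. Let $\End_G(X)=\FF_q$ and $|X|=q^n$. Then there is a
homomorphism
\[
D_{s-1}/D_s\longrightarrow \GL_{kn}(q)^U
\]
whose kernel is elementary abelian and whose image contains
$(\SL_{kn}(q)')^U$.
\item[{\rm (c)}] If $X$ is abelian and $G$-isomorphic to some $X_t$
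with $t<s$, then $D_{s-1}/D_s$ is elementary abelian.
\end{itemize}
\end{theorem}

Theorem~\ref{th:factors} follows from the Jordan--H\"older theorem on
subtracting the list of composition factors of $AC_k(G)$ from that of
$FAC_k(G)$. When $G$ has no abelian chief factors,
Theorem~\ref{th:layers} gives all the composition factors, and hence
the orders, of the three groups $FAC_k(G)$, $AC_k(G)$ and $K_k(G)$.

\begin{corollary}
For $m\geqslant 5$ we have $K_k(\Sym(m))\cong\Alt((m!/2)^k-1)$.
\end{corollary}

Indeed, an element of the kernel acts trivially on
$(\Sym(m)/\Alt(m))^k$. So it belongs to the last layer of
$FAC_k(\Sym(m))$, where only the factor with $u=1$ fixes all normally
generating tuples.

\section{Elementary properties of polynomial functions}

A \emph{polynomial function} $G^m\to G$ is a function given by a word
in the variables and the elements of $G$. These functions form a group
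$P_m(G)$ under pointwise multiplication, and this group contains $G$
as the subgroup of constants. The entries of any $\phi\in FAC_k(G)$
are polynomial functions. We write $\hat x_i$ for the tuple $x$ with
its $i$-th entry deleted.

Moves descend to factor groups and lift from them, so $FAC_k(G)$ maps
onto $FAC_k(G/N)$ for every normal subgroup $N$. This observation and
the next lemma are versions, for all tuples at once, of
\cite[Lemmas 3.1 and 3.2]{BLM}. As in \cite{BLM}, they let us work
with one minimal normal subgroup at a time.

\begin{lemma}\label{le:shear}
If $f\in P_{k-1}(G)$ and $f(1)=1$, then the transformation
$x_i\mapsto x_if(\hat x_i)$ belongs to $FAC_k(G)$.
\end{lemma}
\pf Since $f(1)=1$, the function $f$ is a product of functions
$(x_j^g)^{\pm1}$ with $j\ne i$ and $g\in G$. To multiply $x_i$ by one
of these, apply moves (2) and (3) to $x_j$, make the move (1), and
restore $x_j$. \epf

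We call such transformations \emph{shears}. From now until
Section~\ref{se:ah} the group $G$ is finite. The next lemma is
Gasch\"utz's counting argument \cite{Ga}, applied to normal
generation.

\begin{lemma}\label{le:lift}
Let $X$ be a minimal normal subgroup of $G$ with exactly $\mu$ normal
complements. Then every tuple in $N_k(G/X)$ has exactly $\mu$
preimages outside $N_k(G)$. Consequently $N_k(G)$ maps onto
$N_k(G/N)$ for every normal subgroup $N$.
\end{lemma}
\pf The normal closure $M$ of a preimage satisfies $MX=G$. So either
$M=G$, or $M$ is a normal complement to $X$. Conversely, for each
normal complement $M$ exactly one preimage lies in $M^k$, and its
normal closure is $M$. This proves the first assertion. Since
$N_k(G)\ne\emptyset$, we have $\mu<|X|^k$, and the second assertion
follows by induction on $|N|$. \epf

Thus, in Section~\ref{se:layers}, the set $\Omega_s$ is $(G/G_s)^k$ or
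$N_k(G/G_s)$, and $U$ is the image of $\Omega$ in $Q^k$.

\begin{lemma}\label{le:JH}
Let $P=P_1(G)$, $Y\subseteq G$ and $N\trianglelefteq G$. Let $P$ act
on $(G/N)^Y$ by pointwise conjugation, and let $H$ be a $P$-invariant
subgroup. Then each $P$-composition factor of $H$ is a chief factor of
$G/N$ on which, for some $y\in Y$, every $f\in P$ acts as $f(y)$.
\end{lemma}
\pf The group $(G/N)^Y$ has a $P$-invariant normal series with factors
of this form. These factors have no proper non-trivial subgroups
invariant under the constants. Intersect the series with $H$ and apply
the Jordan--H\"older theorem for groups with operators. \epf

\section{Non-abelian chief factors}\label{se:nonab}

Let $X$ be a non-abelian minimal normal subgroup of $G$, and put
$L=G/C_G(X)$. We identify $X$ with its image in $L$. It is the only
minimal normal subgroup of $L$, and $L/X=Q_X$. For simple $G$ the
following lemma is the theorem of Maurer and Rhodes \cite{MR}.

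\begin{lemma}\label{le:MR}
The normal closure $R$ of $X$ in $P_m(G)$ consists of all functions
$G^m\to X$ which factor through $L^m$.
\end{lemma}
\pf The generators $a^f$ of $R$, where $a\in X$ and $f\in P_m(G)$,
factor through $L^m$. Hence $R$ is a subdirect product of non-abelian
simple groups indexed by the pairs $(v,S)$, where $v\in L^m$ and $S$
is a simple direct factor of $X$. Such a subdirect product is the
whole direct product if the kernels of its projections are pairwise
distinct.

If $S\ne S'$, a constant from $S$ separates $(v,S)$ from $(v',S')$.
Now let $S=S'$ and $v_j\ne v'_j$. For a suitable $g\in G$ the function
$f=x_jg^{-1}$ has, in $L$, the values $f(v)=1$ and $f(v')\ne1$. Since
$C_L(X)=1$ and $G$ permutes the simple factors transitively, we may
conjugate $f$ by a constant so that $f(v')$ does not commute with some
$a\in S$. Then $[a,f]=a^{-1}a^f\in R$ is trivial at $v$ and has a
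non-trivial $S$-component at $v'$. \epf

\paragraph{Proof of Theorem~\ref{th:layers}(a).}
We may pass to $G/G_s$ and assume that $G_s=1$. For $u\in Q^k$ let
$B_u$ be the set of non-trivial tuples of $L^k$ lying over $u$. Then
$|B_u|=b_u$. By Lemma~\ref{le:lift}, the image of $\Omega$ in $L^k$ is
$\bigcup_{u\in U}B_u$, possibly together with the trivial tuple, which
all moves fix. The group $D_{s-1}$ preserves each $B_u$ with $u\in U$.
Since $G$ embeds in $G/X\times L$, we obtain an embedding
\[
D_{s-1}/D_s\longrightarrow\prod_{u\in U}\Sym(B_u).
\]

\claim{1} \emph{The image lies in $\prod_{u\in U}\Alt(B_u)$.}

\medskip
Choose a transversal $\sigma:Q\to L$. Writing $x_i=\sigma(u_i)a_i$
identifies each fibre of $L^k\to Q^k$ with $X^k$. It is enough to show
that each elementary move takes a fibre to a fibre by an even
permutation of $X^k$.

A permutation of $X$ applied to one coordinate of $X^k$ is even,
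because $k\geqslant2$ and $|X|$ is even by the Feit--Thompson theorem.
This covers moves (2) and (3). Move (1) acts by
\[
a_i\longmapsto
\sigma(u_iu_j)^{-1}\sigma(u_i)\sigma(u_j)\cdot a_i^{\sigma(u_j)}a_j.
\]
This is a permutation of one coordinate followed by
$a_i\mapsto a_ia_j$. The latter is even, since all right translations
of the perfect group $X$ are even.

\claim{2} \emph{For each $u\in Q^k$, the shears defined by functions
in $R$ generate, on $L^k$, a group containing $\Alt(B_u)$.}

\medskip
Here $m=k-1$. Let $y\in B_u$ have at least two non-trivial entries, so
that $\hat y_i\ne1$ for all $i$. Let $1\ne a\in X$. By
Lemmas~\ref{le:shear} and~\ref{le:MR} there is a shear $\tau_{i,a}$
which multiplies $x_i$ by $a$ when $\hat x_i=\hat y_i$, and fixes all
other tuples of $L^k$. For $i\ne j$ the supports of $\tau_{i,a}$ and
$\tau_{j,b}$ have only $y$ in common. So their commutator is a
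$3$-cycle on
\[
\{y,\ \tau_{i,a}(y),\ \tau_{j,b}(y)\}.
\]
These $3$-cycles join $y$ to every tuple of its fibre which differs
from it in one entry. Hence every tuple of $B_u$ is connected, through
such $3$-cycles, to a tuple with no trivial entries, and any two
tuples of the latter kind are connected to each other. A transitive
group generated by $3$-cycles is the alternating group, and the claim
follows.

\medskip
The shears in Claim 2 act trivially on $(G/X)^k$ and so belong to
$D_{s-1}$. This completes the proof. \epf

\section{Abelian chief factors}

Let $X=X_s$ be abelian. We write it additively, as a right $G$-module.
Put $Q=Q_X=G/C_G(X)$ and
\[
A=\End_{\FF_q}(X)\cong M_n(\FF_q).
\]
By Wedderburn's theorem, $A$ is the image of $\mathbb{Z}G$.

Let $f$ be a word in $m$ variables with coefficients in $G$. For
$x\in(G/G_s)^m$ and $a\in X^m$, moving the letters $a_j^{\pm1}$ to the
right gives
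\[
f(xa)=f(x)\cdot\sum_j a_j\,\partial_jf(x).
\]
Here the Fox derivative $\partial_jf(x)\in A$ is a signed sum of
values of terminal segments of $f$. It depends only on the word, on
the module $X$, and on the image of $x$ in $Q^m$.

Therefore each $\phi\in FAC_k(G)$ maps the coset $xX^k$ onto
$\phi(x)X^k$ by an affine map. Its linear part
\[
J_\phi(u)\in\GL_k(A)=\GL_{kn}(q)
\]
depends only on the image $u$ of $x$ in $Q^k$. Chief factors which are
$G$-isomorphic give the same matrices $J_\phi(u)$.

\begin{lemma}\label{le:derivative}
Let $X$ be an abelian minimal normal subgroup of $G$ which is not
$G$-isomorphic to a chief factor of $G/X$. Let $v\in Q^m$,
$1\leqslant j\leqslant m$ and $\theta\in A$. Then there is
$f\in P_m(G)$, with values in $X$ and $f(1)=1$, such that
$\partial_jf(v)=\theta$ and $\partial_lf(v')=0$ whenever
$(l,v')\neq(j,v)$.
\end{lemma}
\pf We begin with one variable. Let $P=P_1(G)$, let $R$ be the
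subgroup of functions with values in $X$, and fix $g\in G$. The set
\[
\mathcal{I}=\{\partial f(g)\mid f\in R\}
\]
is an additive subgroup of $A$. For $h\in G$, replacing $f(x)$ by
$f(x)^h$, or by $f(g(g^{-1}x)^h)$, multiplies $\partial f(g)$ by $h$
on the right, or on the left. Thus $\mathcal{I}$ is a two-sided ideal
of the simple ring $A$.

Suppose that $\mathcal{I}=0$. Choose $1\neq a\in X$ and put
$P_g=\{f\in P\mid f(g)=1\}$. The homomorphism $f\mapsto f(ga)$ takes
$P_g$ into $X$. It is onto, since its image is normal in $G$ and
contains $a$, and it is trivial on $P_g\cap R$. But $P_g/(P_g\cap R)$
embeds in $(G/X)^G$. By Lemma~\ref{le:JH}, $X$ is $G$-isomorphic to a
chief factor of $G/X$, contrary to the hypothesis. Hence
$\mathcal{I}=A$. Taking for $g$ a preimage of $v_j$, we obtain
$f_0\in R$ with $\partial f_0(v_j)=1$.

For $v'\in Q^m$ let $X_{v'}$ be the module $X$ on which $h\in P_m(G)$
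acts as $h(v')$. These modules are irreducible, with endomorphism
field $\FF_q$. They are pairwise non-isomorphic: an isomorphism
commutes with the constants and so is a scalar, and then each variable
acts in the same way on both modules. By Wedderburn's theorem,
$\mathbb{Z}P_m(G)$ maps onto $\prod_{v'}A$. Choose an element $\sum
n_hh$ which acts as $\theta$ on $X_v$ and as $0$ on the other
$X_{v'}$. The $X$-valued polynomial function
\[
\sum n_h\,f_0(x_j)^{h(x)}
\]
has the required derivatives. Subtract from it its value at the
trivial tuple. \epf

\paragraph{Proof of Theorem~\ref{th:layers}(b) and (c).}
Since $G_{s-1}\leqslant C_G(X)$, the group $D_{s-1}$ fixes $U$
pointwise. Hence
\[
J:D_{s-1}\longrightarrow\GL_{kn}(q)^U,\qquad
\phi\longmapsto(J_\phi(u))_{u\in U},
\]
is a homomorphism. Its kernel acts by translations on the cosets of
$X^k$ lying over $\Omega_{s-1}$, and so has elementary abelian image
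in $D_{s-1}/D_s$. Assume first the hypothesis of (b).

\claim{1} \emph{$J$ is trivial on $D_s$.}

\medskip
The subgroup $X$ has at most one normal complement in $G/G_s$. Indeed,
two distinct ones, $M$ and $M'$, would give a chief factor
$M/(M\cap M')\cong X$ of $M\cong G/G_{s-1}$. By Lemma~\ref{le:lift},
an element of $D_s$ fixes all points, with at most one exception, of
each coset of $X^k$ over $\Omega_{s-1}$. So it fixes the whole coset,
and its linear part is trivial.

\claim{2} \emph{The image of $J$ contains $(\SL_{kn}(q)')^U$.}

\medskip
We may assume that $G_s=1$. Fix $u\in U$. For each $i$ take the shears
$x_i\mapsto x_if(\hat x_i)$ provided by Lemma~\ref{le:derivative} for
$v=\hat u_i$, all $j\ne i$ and all $\theta\in A$. They belong to
$D_{s-1}$. Let $T_i$ be the group generated by their images under $J$.
It is abelian, and it is trivial in every coordinate $u'$ with
$\hat u'_i\ne\hat u_i$. Therefore $[T_i,T_j]$ is trivial in all
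coordinates other than $u$.

In the coordinate $u$ our shears give all the elementary matrices over
$A$, and these generate $\SL_{kn}(q)$. The elements of
$\langle T_1,\dots,T_k\rangle$ which are trivial outside $u$ thus form
a normal subgroup of $\SL_{kn}(q)$ with abelian factor group. This
proves the claim, and with it (b).

\medskip
For (c), let $X_t$ be the first factor of the series which is
$G$-isomorphic to $X$. Then $D_{s-1}\leqslant D_t$, and $J$ is trivial
by Claim 1 applied to $X_t$. \epf

Because $\PSL_2(3)$ is soluble, Theorem~\ref{th:factors} does not
always detect the kernel when $k=2$. The next lemma fills this gap.

\begin{lemma}\label{le:two}
If $G$ has a non-central abelian chief factor $X$ and $d_G(G)\leqslant
2$, then $K_2(G)\ne1$.
\end{lemma}
\pf Put $C=C_G(X)$ and $P=P_1(G)$. Let $P^0$ be the group of functions
$f\in P$ with $f(1)=1$, and let $P^1$ consist of those $f\in P^0$
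which are trivial on $G\smallsetminus C$.

The map $f\mapsto\partial f(1)$ is a $P$-homomorphism of $P^0$ onto
$A$, where $h\in P$ acts on $A$ as right multiplication by $h(1)$. On
each $P$-composition factor of $A$ the constants act as they do on
$X$, and the variable acts trivially. The group $P^0/P^1$ embeds in
$G^{G\smallsetminus C}$. By Lemma~\ref{le:JH} it has no composition
factor of this kind, because no $y\notin C$ centralises $X$. Hence
$P^1$ maps onto $A$. Choose $f\in P^1$ with $\partial f(1)=1$.

All values of $f$ lie in $C$. So the shears
\[
\alpha:x_1\mapsto x_1f(x_2),\qquad \beta:x_2\mapsto x_2f(x_1)
\]
preserve every coset of $C\times C$. On each coset other than
$C\times C$ at least one of them is the identity. Since $C\ne G$, it
follows that $[\alpha,\beta]\in K_2(G)$. On $X\times X$ the two shears
induce opposite elementary matrices, which do not commute. \epf

\section{Quasisimple groups and $p$-groups}

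In a central product, an element of the kernel might multiply the
tuples from different factors by central elements which cancel each
other. The transfer homomorphism rules this out.

\begin{lemma}\label{le:transfer}
Let $E$ be a quasisimple group with centre $Z$. Suppose that
$\phi\in FAC_k(E)$, $\zeta\in Z^k$, and $\phi(x)=x\zeta$ for all
$x\in E^k\smallsetminus Z^k$. Then $\phi=1$.
\end{lemma}
\pf Put $S=E/Z$ and choose a transversal $\sigma:S\to E$ with
$\sigma(1)=1$. The transfer
\[
g\longmapsto\prod_{a\in S}\sigma(a\bar g)^{-1}\sigma(a)g
\]
is a homomorphism $E\to Z$. It is trivial because $E$ is perfect. In
particular $z^{|S|}=1$ for all $z\in Z$.

Every $\psi\in FAC_k(E)$ satisfies $\psi(xz)=\psi(x)\psi(z)$ for
$z\in Z^k$, and induces a permutation $\bar\psi$ of $S^k$. Applying
$\sigma$ entrywise, define $t_\psi(u)$ and $T(\psi)$ in $Z^k$ by
\[
\psi(\sigma(u))=\sigma(\bar\psi(u))\,t_\psi(u),\qquad
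T(\psi)=\prod_{u\in S^k}t_\psi(u).
\]
Then $T(\psi\circ\psi')=T(\psi)\,\psi(T(\psi'))$. For a move (1), the
product over $u_i$, with the other entries fixed, is the transfer of
$\sigma(u_j)$ placed in the $i$-th position. For a move (2) or (3),
$t_\psi(u)$ depends only on $u_i$, so $T(\psi)$ is an $|S|^{k-1}$-th
power. Thus $T$ is trivial on all elementary moves, and therefore on
$FAC_k(E)$.

For the given $\phi$ we have $t_\phi(1)=1$ and $t_\phi(u)=\zeta$ for
$u\neq1$. Hence
\[
1=T(\phi)=\zeta^{|S|^k-1}=\zeta^{-1}.
\]
So $\phi$ fixes all $x\notin Z^k$. The equation
$\phi(xz)=\phi(x)\phi(z)$ shows that it fixes $Z^k$ pointwise as well.
\epf

\begin{lemma}\label{le:p}
Let $H\ne 1$ be a finite $p$-group of class $c$, and let $d=d_H(H)$.
Then $K_k(H)$ is a $p$-group. It is trivial if $c<(p-1)(k-d+1)$.
\end{lemma}
\pf An element of $K_k(H)$ fixes all non-trivial tuples of a factor
group of order $p$, and hence all its tuples. So it lies in the
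subgroup $D_1$ defined for $\Omega=H^k$. The layers below $D_1$ act by
translations on chief factors of order $p$, by the proof of
Theorem~\ref{th:layers}(c). Hence $D_1$ is a $p$-group.

Suppose that $1\ne\phi\in K_k(H)$. For some $i$ the polynomial
function $f(x)=x_i^{-1}\phi(x)_i$ is non-trivial, while it is trivial
on $N_k(H)$. In a suitable factor group $\bar H$ its values lie in a
central subgroup $Z$ of order $p$ and are not all trivial. We obtain a
non-zero function $\bar f:H^k\to Z\cong\FF_p$ which vanishes on
$N_k(H)$.

For $g:H^k\to\FF_p$ and $h\in H^k$, put $\Delta_hg(x)=g(xh)-g(x)$. Say
that $g$ has \emph{degree at most $c$} if it is annihilated by every
product of $c+1$ operators $\Delta_h$.

\claim{1} \emph{$\bar f$ has degree at most $c$.}

\medskip
We use the cube groups of Host and Kra \cite{HK}. Consider functions
from the set of subsets $\epsilon$ of $\{1,\dots,c+1\}$ to $\bar H$.
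For a subset $\alpha$, let $a^{[\alpha]}$ be the function equal to $a$
when $\epsilon\supseteq\alpha$ and to $1$ otherwise. Let $\gamma_j$
denote the lower central series of $\bar H$, with
$\gamma_0=\gamma_1=\bar H$. Let $C$ be the group generated by all
$a^{[\alpha]}$ with $a\in\gamma_{|\alpha|}$.

List the subsets in order of non-decreasing size. Since
$[a^{[\alpha]},b^{[\beta]}]=[a,b]^{[\alpha\cup\beta]}$, the generators
belonging to any final segment of the list generate a normal subgroup
of $C$. Hence each element of $C$ is an ordered product
$\prod_\alpha a_\alpha^{[\alpha]}$ with
$a_\alpha\in\gamma_{|\alpha|}$. The factor with $|\alpha|=c+1$ is
trivial. If all values of the product lie in $Z$, then evaluating at
the subsets in turn shows that all $a_\alpha$ lie in $Z$. The
alternating sum of the values is then zero, as this is true for each
factor.

Now let $x,h_1,\dots,h_{c+1}\in H^k$. Each entry of the tuple-valued
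function $\epsilon\mapsto x\prod_{l\in\epsilon}h_l$, read in $\bar H$,
belongs to $C$. So does the result of substituting these entries in
$f$. Its alternating sum is
$\pm\Delta_{h_1}\cdots\Delta_{h_{c+1}}\bar f(x)$, and the claim
follows.

\claim{2} \emph{There is a non-zero function
$g:(\FF_p^d)^k\to\FF_p$ of degree at most $c$ which vanishes on all
tuples spanning $\FF_p^d$.}

\medskip
The set $N_k(H)$ consists of the tuples which span
$H/\Phi(H)\cong\FF_p^d$. So the functions of degree at most $c$
vanishing on $N_k(H)$ form a non-zero $\FF_p$-space which is invariant
under right translation by $\Phi(H)^k$. This $p$-group fixes a
non-zero vector, and that vector is the required function.

\medskip
Among the tuples with $g(x)\ne0$ choose one whose span $W$ has the
largest dimension $m$. Then $m\leqslant d-1$. After renumbering,
$x_1,\dots,x_m$ span $W$. Choose a vector $e\notin W$. By the
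maximality of $m$, the function
\[
(t_{m+1},\dots,t_k)\longmapsto
g(x_1,\dots,x_m,\ x_{m+1}+t_{m+1}e,\dots,x_k+t_ke)
\]
on $\FF_p^{k-m}$ is non-zero only at the origin. Taking $p-1$ unit
differences in one variable amounts to summing over that variable. So
$g$ has a non-zero difference of order $(p-1)(k-m)$, and
$c\geqslant(p-1)(k-d+1)$. \epf

\begin{lemma}\label{le:dihedral}
If $G$ is dihedral of order $2^{k+2}$, then $K_k(G)\ne1$.
\end{lemma}
\pf Let $C$ be the cyclic subgroup of index $2$. For $y\in G$ and
$a\in C$ put $\rho_y(a)=aa^y$. This is $a^2$ if $y\in C$, and $1$
otherwise. Consider the shears
\[
\alpha:x_1\mapsto x_1x_2^2,\qquad
\beta:x_2\mapsto x_2\cdot\rho_{x_3}\cdots\rho_{x_k}(x_1^2).
\]
They preserve the cosets of $C^k$, and on each coset other than $C^k$
at least one of them is the identity. So $[\alpha,\beta]\in K_k(G)$.
On $C^k$ they act as opposite elementary matrices with entries $2$ and
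$2^{k-1}$. These do not commute, because $|C|$ does not divide $2^k$.
\epf

\section{Proof of Theorem~\ref{th:main}}

Suppose that $G$ is not quasinilpotent, so that $\nu_X>0$ for some
chief factor $X$. If $k\geqslant3$ or $X$ is non-abelian, then
$K_k(G)$ is insoluble by Theorem~\ref{th:factors}. In the remaining
case Lemma~\ref{le:two} applies. This proves (a).

For (b) we need the structure of quasinilpotent groups.

\begin{fact}[{\cite[Chapter X, \S13]{HB}}]
A finite quasinilpotent group is the product of its Fitting subgroup
and quasisimple normal subgroups $E_1,\dots,E_t$, and any two of these
$t+1$ subgroups centralise each other.
\end{fact}

Let $G$ be quasinilpotent and put $E=E_1\cdots E_t$. Choose a subgroup
$H$ of the Fitting subgroup which is minimal subject to $G=HE$. Then
$H$ is normal in $G$, and $H\cap E\leqslant\Phi(H)$ by minimality. In
a nilpotent group every normally generating set generates. Hence $H$,
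like $G/E$, can be generated by $d_G(G)$ elements. In particular
$N_k(H)\ne\emptyset$.

The group $G$ acts by inner automorphisms on $H$ and on each $E_j$. So
$FAC_k(G)$ induces $FAC_k(H)$ on $H^k$ and $FAC_k(E_j)$ on $E_j^k$.
Since the factors commute, every $\phi\in FAC_k(G)$ satisfies
\begin{equation}\label{eq:product}
\phi(yz_1\cdots z_t)=\phi(y)\phi(z_1)\cdots\phi(z_t),
\qquad y\in H^k,\ z_j\in E_j^k.
\end{equation}

\claim{1} \emph{If $y\in N_k(H)$ and $z_j\notin Z(E_j)^k$ for all $j$,
then $yz_1\cdots z_t\in N_k(G)$.}

\medskip
Some entry of the product acts on $E_j$ as a non-trivial inner
automorphism. So the normal closure of the product contains $E_j$.
This holds for every $j$, and hence the normal closure also contains
the entries of $y$.

\claim{2} \emph{Every $\phi\in K_k(G)$ acts trivially on each $E_j^k$
and on $N_k(H)$.}

\medskip
Put $\delta(x)=x^{-1}\phi(x)$. For the tuples in Claim 1,
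equation~(\ref{eq:product}) gives
\[
\delta(y)\delta(z_1)\cdots\delta(z_t)=1.
\]
Varying $z_j$ alone, we see that $\delta$ is constant on
$E_j^k\smallsetminus Z(E_j)^k$. The entries of this constant lie both
in $E_j$ and in the product of the other factors, so they are central
in $E_j$. By Lemma~\ref{le:transfer}, $\phi$ is trivial on $E_j^k$.
The displayed equation now reads $\delta(y)=1$.

\medskip
Let $H_p$ run over the Sylow subgroups of $H$. Then $H=\prod H_p$ and
$N_k(H)=\prod N_k(H_p)$. By Claim 2 and (\ref{eq:product}),
restriction gives an embedding
\[
K_k(G)\longrightarrow\prod_pK_k(H_p).
\]
By Lemma~\ref{le:p} the group on the right is nilpotent. Each $H_p$
has class at most $c$ and is generated by $d_G(G)$ elements. So the
same lemma shows that this group is trivial when
$k\geqslant d_G(G)+c$. \epf

\section{Proof of Theorem~\ref{th:ah}}\label{se:ah}

We combine the substitution argument of \cite{GM} with the following
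result.

\begin{fact}[Hull and Osin \cite{HO}; see also \cite{Hu}]
\label{fact:HO}
Let $G$ be a countable acylindrically hyperbolic group with finite
radical $R$, and let $\bar G=G/R$. If $F$ is a free group, then no
non-trivial element of $\bar G*F$ becomes trivial under all
substitutions of elements of $\bar G$ for the generators of $F$.
\end{fact}

Let $\phi\in K_k(G)$ be given by words
$W_1,\dots,W_k\in G*F(x_1,\dots,x_k)$. Using moves (1), choose
$u\in N_k(G)$ with $u_1,u_2\notin R$. Introduce variables
$y,z,t_1,\dots,t_k$ and put
\[
v_1=u_1^yu_2^z,\qquad v_j=u_jv_1\quad(j\geqslant2).
\]
Every specialisation in $G$ of the tuple
$(v_1^{t_1},\dots,v_k^{t_k})$ is obtained from $u$ by moves, and so is
fixed by $\phi$. By Fact~\ref{fact:HO},
\[
W_i(v_1^{t_1},\dots,v_k^{t_k})=v_i^{t_i}
\quad\hbox{in }\ \bar G*F(y,z,t_1,\dots,t_k).
\]
Each $v_j$ has infinite order in $\bar G*F(y,z)$. By the normal form
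theorem for free products, the substitution $x_j\mapsto v_j^{t_j}$ is
therefore injective on $\bar G*F(x_1,\dots,x_k)$. Thus $W_i=x_i$ in
this group.

It follows that $x_i^{-1}W_i$ is a product of conjugates of elements
of $R$. As a function, it takes values in $R$ and depends only on the
image of $x$ in the finite set $(G/C_G(R))^k$. There are finitely many
such functions, so $K_k(G)$ is finite. If $R$ is central, the function
is constant. Its value at the trivial tuple is $1$, and hence
$\phi=1$.

Finally, let $G=F_2\times\Sym(5)$. The shears of $\Sym(5)^k$
constructed in Section~\ref{se:nonab} are given by words in the normal
closure of $\Alt(5)$. The same words define shears of $G^k$ which do
not change the $F_2$-component. By Claim 2 of that section, they
generate a group containing the alternating group on
$\Alt(5)^k\smallsetminus\{1\}$, acting trivially on the rest of
$\Sym(5)^k$. No tuple of $N_k(G)$ projects into $\Alt(5)^k$, so this
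alternating group lies in $K_k(G)$. \epf

\subsection*{Final comments}

For finite groups two points are left open. We have not counted the
abelian composition factors of $K_k(G)$ in general. For a
quasinilpotent group and $k<d_G(G)+c$, we do not have an exact
criterion for the kernel to be trivial.

Theorem~\ref{th:ah} does not extend to elementary hyperbolic groups.
In the infinite dihedral group, the commutator from
Lemma~\ref{le:dihedral} lies in the kernel. It acts on the first two
coordinates of $C^k\cong\mathbb{Z}^k$ by a matrix of trace $2+4^k$,
and so has infinite order.

\end{document}
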